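\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{nosep,topsep=0.2em,label=(\roman*)}
\setlist[itemize]{nosep,topsep=0.2em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}{\mathrm{head}}
\newcommand{\tail}{\mathrm{tail}}
\newcommand{\lf}{\mathrm{left}}
\newcommand{\rf}{\mathrm{right}}
\newcommand{\load}{\mathrm{load}}
\newcommand{\cone}{\mathrm{cone}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}

\title{An Approximation Scheme for Arc-Connectivity in Planar Digraphs}
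\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Keeping as few arcs of a digraph as possible while preserving strong connectivity, or more generally $k$-arc-connectivity, is a classical APX-hard problem. For the undirected analogue, Neuwohner, Traub, and Zenklusen recently obtained a PTAS in planar graphs by means of $k$-safe covers. For planar digraphs, nothing better than the constant factors for general digraphs appears to have been known, even for $k=1$.

We give a PTAS for the smallest $k$-arc-connected spanning subgraph of a planar digraph. It works for every $k$, and for arc costs of bounded ratio. In particular, the Minimum Equivalent Digraph problem has a PTAS in planar digraphs. A directed version of safe covers splits the instance into pieces whose duals have bounded directed diameter. These pieces can have large treewidth. We solve them by encoding arborescences as height functions and running a dynamic program over a polynomial family of approximate boundary conditions.
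\end{abstract}

\section{Introduction}

One of the oldest questions in directed Network Design asks which arcs of a digraph are needed to maintain its connectivity. In the \emph{Minimum Equivalent Digraph} problem (MED), studied since the work of Moyles and Thompson~\cite{MT69}, one seeks a smallest set of arcs with the same reachability relation as the input. Its hard part is the \emph{Minimum Strongly Connected Spanning Subgraph} problem, which is the first member of the following family.

Let $k\in\mathbb{Z}_{\ge1}$. A digraph $G=(V,E)$ is \emph{$k$-arc-connected} if every nonempty set $S\subsetneq V$ is entered by at least $k$ arcs. The \emph{$k$-Arc-Connected Spanning Subgraph} problem ($k$-ACSS) asks for a smallest $F\subseteq E$ such that $(V,F)$ is $k$-arc-connected. In the weighted version, $k$-WACSS, we minimize $c(F)$ for given non-negative arc costs $c$. The \emph{cost ratio} of an instance is its largest arc cost divided by its smallest one.

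In general digraphs, already $1$-ACSS is APX-hard~\cite{KRY95}. The factor $3/2$ of Vetta~\cite{Vet01} (see also~\cite{BDK09}) was improved only very recently, by Hajiaghayi and Yun~\cite{HY26}, to $3/2-\eps_0$ for a tiny constant $\eps_0>0$. In planar digraphs the problem is still NP-hard, as it contains the planar directed Hamiltonian cycle problem~\cite{Ple79}. This leaves room for a polynomial-time approximation scheme (PTAS).

For \emph{undirected} planar graphs, such schemes are known. They were found first for connectivity two~\cite{CGSZ04,BG07} and three~\cite{Zhe17}, and then for all $k$ by Neuwohner, Traub, and Zenklusen~\cite{NTZ25}, whose work is our starting point. They extend the layering technique of Baker~\cite{Bak94} and Klein~\cite{Kle08} by \emph{$k$-safe covers}. The graph is covered by overlapping rings and the overlaps are bought. Every minimal cut then either lies inside one ring or contains $k$ bought edges. Each ring has bounded treewidth and is solved exactly.

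Two things go wrong in digraphs. First, a cut may meet many bought arcs that all point the wrong way. This can be repaired by measuring the width of a ring in a way that respects directions. Second, and more seriously, the rings obtained in this way no longer have bounded treewidth. Consider a grid in which all arcs point right or up, with one more arc from the top right corner to the bottom left one. In the directed sense, this whole graph is a ring of width one.

The aim of this paper is to overcome both difficulties, and thereby to carry safe covers over to directed connectivity.

\subsection{Our results}

Our main result is a deterministic approximation scheme for all connectivity values.

\begin{theorem}\label{thm:ptas}
Planar $k$-WACSS with bounded cost ratio has a PTAS, even if $k$ is part of the input.
\end{theorem}

The case $k=1$ with unit costs gives the following.

\begin{corollary}\label{cor:med}
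Minimum Strongly Connected Spanning Subgraph and Minimum Equivalent Digraph have a PTAS in planar digraphs.
\end{corollary}

We know of no earlier algorithm for these planar problems, for any $k$, that beats the factors for general digraphs. The best such factors are $3/2-\eps_0$ for $k=1$ and $1+\frac{3}{4k}$ for $k$-ACSS with $k\ge2$~\cite{HY26}. The problems in Corollary~\ref{cor:med} are NP-hard and have polynomially bounded integer objectives, so they have no FPTAS unless $\mathrm{P}=\mathrm{NP}$. Their approximability is thus settled.

Both results follow from an additive guarantee that holds for all costs. Throughout, $\OPT$ denotes an optimum solution.

\begin{theorem}\label{thm:additive}
Fix $k\in\mathbb{Z}_{\ge1}$ and $\eps>0$. Given a planar $k$-arc-connected digraph $G=(V,E)$ with costs $c\colon E\to\mathbb{Q}_{\ge0}$, one can find in polynomial time a $k$-arc-connected spanning subgraph of cost at most $c(\OPT)+\eps\cdot c(E)$.
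\end{theorem}

As in~\cite{NTZ25}, the bounded cost ratio serves to compare $c(E)$ with $c(\OPT)$. We do not obtain a PTAS for unbounded cost ratios, and we do not treat directed vertex-connectivity. Moreover, the exponent of our running time depends on $\eps$.

\subsection{Further related results}

For $k$-ACSS in general digraphs, factors tending to $1$ as $k$ grows were obtained in~\cite{CT00,GGTW09,LOS12} before the bound of~\cite{HY26}. With arbitrary costs, combining cheapest in- and out-arborescences gives a $2$-approximation~\cite{FJ81}. Work on planar digraphs has concentrated on Steiner problems. Examples are a logarithmic approximation for Directed Steiner Tree~\cite{FM23} and exact algorithms for strongly connecting few terminals~\cite{CFHM20}.

Besides safe covers, we use several known ideas. The encoding in Section~\ref{sec:heights} is a $k$-fold version of Temperley's bijection between trees and matchings, in the directed form of Kenyon, Propp, and Wilson~\cite{KPW00}. It is combined with the description of planar circulations by face potentials (see~\cite{KNK93}). Separators that are cheap except for $O(\log n)$ elements go back to the planar TSP scheme of~\cite{GKP95}. Ours are close to those of the ubiquity framework~\cite{CCKMM16} and of Le~\cite{Le26}. Guessing rounded increments whose sum is bounded is a device of Chekuri and Khanna~\cite{CK05}. Reducing a logarithmic overhead by working at nested scales has a precedent in Dvo\v{r}\'ak's weighted separators~\cite{Dvo22}, and the pattern in which our levels refer to each other is that of a Fenwick tree~\cite{Fen94}.

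\subsection{Organization of the paper}

Section~\ref{sec:overview} outlines the approach and states its three components. Section~\ref{sec:covers} constructs directed safe covers. Section~\ref{sec:heights} reduces each piece of a cover to a labeling problem, which Section~\ref{sec:labeling} solves. Section~\ref{sec:ptas} derives Theorems~\ref{thm:ptas} and~\ref{thm:additive} and Corollary~\ref{cor:med}.

\section{Overview of techniques}\label{sec:overview}

Let $G=(V,E)$ be a loopless $k$-arc-connected digraph with at least two vertices, embedded in the sphere. Parallel arcs are allowed. We call $F\subseteq E$ \emph{feasible} if $(V,F)$ is $k$-arc-connected. For $S\subseteq V$, we write $\delta^-(S)$ for the arcs entering $S$, $\delta(S)$ for the arcs with exactly one end in $S$, and $E[S]$ for the arcs with both ends in $S$. We set $\delta_F(S)\coloneqq\delta(S)\cap F$. The words \emph{connected}, \emph{component}, and \emph{degree} refer to the underlying undirected graph.

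\subsection{Instance decomposition via $k$-arc-safe covers}

A nonempty set $S\subsetneq V$ is a \emph{connected cut} if $G[S]$ and $G[V\setminus S]$ are connected. It suffices to check feasibility on connected cuts. Indeed, given any nonempty $S\subsetneq V$, take a component $S_1$ of $G[S]$ and a component $S_2$ of $G-S_1$. Then $V\setminus S_2$ is a connected cut and $\delta^-(V\setminus S_2)\subseteq\delta^-(S)$.

The following definition adapts the safe covers of~\cite{NTZ25} by counting entering arcs only.

\begin{definition}[$k$-arc-safe cover]
A \emph{$k$-arc-safe cover} of $G$ consists of arc sets $(E_i)_{i\in I}$ and a set $B\subseteq E$ that contains every arc lying in two of the $E_i$, such that every connected cut $S$ satisfies
\begin{enumerate}
\item $|\delta^-(S)\cap B|\ge k$, or
\item $\delta(S)\subseteq E_i$ for some $i\in I$.
\end{enumerate}
Its \emph{pieces} are the digraphs $G_i\coloneqq G/(E\setminus E_i)$. Arcs of $E_i$ that become loops are kept.
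\end{definition}

\begin{lemma}\label{lem:glue}
If $F$ is feasible in $G$, then $F\cap E_i$ is feasible in $G_i$ for all $i\in I$. Conversely, if $F_i$ is feasible in $G_i$ for all $i\in I$, then $B\cup\bigcup_{i\in I}F_i$ is feasible in $G$.
\end{lemma}
\begin{proof}
The cuts of $G_i$ correspond to the sets $S$ with $\delta(S)\subseteq E_i$, and they have the same entering arcs. This gives the first statement. For the second, a connected cut is entered by $k$ arcs of $B$ in case~(i), and by $k$ arcs of $F_i$ in case~(ii).
\end{proof}

To describe the pieces we can achieve, consider the undirected planar dual $G^*$. Its nodes are the faces of $G$, and we identify its edges with the arcs they cross. It has no loops because $G$ has no bridges. A step of a walk in $G^*$ is \emph{free} if the tail of the crossed arc is on its left, and \emph{paid} if the head is on its left. Planar duality gives the following.

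\begin{observation}\label{obs:dual}
The connected cuts of $G$ are exactly the vertex sets $S$ lying to the left of a cycle of $G^*$, traversed in one of its two directions. The cycle crosses the arcs of $\delta(S)$, and its paid steps cross the arcs of $\delta^-(S)$. In particular, every cycle has a paid step.
\end{observation}

\begin{definition}[dual diameter]
For faces $f$ and $g$, let $d(f,g)$ be the least number of paid steps on a walk from $f$ to $g$ in $G^*$. The \emph{dual diameter} of $G$ is $\max_{f,g}d(f,g)$.
\end{definition}

Contraction creates vertices of large degree, which we remove as follows. The \emph{expansion} $\widehat G_i$ of $G_i$ replaces each vertex of degree $t$ by a small directed cycle with $t$ vertices, one for each incident arc end in the cyclic order of the embedding. Every arc of this cycle is present in $k$ parallel copies. If $E_i\neq\emptyset$, then $t\ge2$, so $\widehat G_i$ is a loopless plane digraph in which all degrees are $2k+1$. A vertex set that splits one of the new cycles is entered by $k$ new arcs. Hence $F\subseteq E_i$ is feasible in $G_i$ if and only if $F$ together with all new arcs is feasible in $\widehat G_i$.

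\begin{theorem}\label{thm:cover}
Given costs $c\colon E\to\mathbb{Q}_{\ge0}$ and $\eps\in(0,1)$, one can compute in polynomial time a $k$-arc-safe cover with nonempty sets $E_i$ such that
\begin{enumerate}
\item $c(B)\le\eps\cdot c(E)$, and
\item each $\widehat G_i$ has dual diameter $O(k^2/\eps)$.
\end{enumerate}
\end{theorem}

The construction intersects two systems of overlapping rings. One is defined by the distance from a fixed face, and the other by the distance to it.

\subsection{Solving instances of bounded dual diameter}

The grid from the introduction has dual diameter one, so we cannot appeal to treewidth. Instead, we show that in a piece, the information passing through a large cut can be organized into a few ordered lists.

\subsubsection{Making connectivity local: labeling instances}

\begin{definition}[labeling instance]\label{def:labeling}
A \emph{labeling instance} consists of
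\begin{itemize}
\item a connected loopless planar graph $G=(V,E)$ with a spanning tree $T\subseteq E$ and costs $c\colon E\to\mathbb{Q}_{\ge0}$;
\item disjoint sets $(X_v)_{v\in V}$ of Boolean variables, and a set of implications $x\to x'$ between variables;
\item for each edge $e=uv$, a subset of $X_u\cup X_v$, called the \emph{ports} of $e$, and a table that determines from the values on $X_u\cup X_v$ whether $e$ is \emph{used}.
\end{itemize}
A labeling of the variables with $0$ and $1$ is \emph{consistent} if it satisfies all implications. Its cost is the cost of the used edges. A \emph{chain} is a set of variables in which, of any two, one is reachable from the other along implications. The instance has \emph{width} $\kappa\in\mathbb{Z}_{\ge2}$ if
\begin{enumerate}
\item every vertex $v$ has degree at most $\kappa$, and $|X_v|\le\kappa$;
\item every implication either lies within one set $X_v$, or joins $X_u$ and $X_v$ for an edge $e=uv$ and involves a port of $e$;
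\item for every $Q\subseteq V$, the ports of the edges in $\delta(Q)$ can be covered by $\kappa\cdot|\delta_T(Q)|$ chains.
\end{enumerate}
\end{definition}

The important condition is~(iii). It charges a cut only for its tree edges, however many other edges it has.

\begin{theorem}\label{thm:reduction}
For fixed $k$ and $D$, there is a constant $\kappa$ with the following property. Let $G$ be a loopless $k$-arc-connected plane digraph with degrees at most $2k+1$ and dual diameter at most $D$. Then one can construct in polynomial time a labeling instance of width $\kappa$ on the underlying graph of $G$ such that
\begin{enumerate}
\item the arcs used by any consistent labeling form a feasible set, and
\item every feasible set contains the arcs used by some consistent labeling.
\end{enumerate}
\end{theorem}

The reason is that a packing of $k$ arborescences can be written as a planar flow, and hence as an integer height function subject to difference constraints. Bounded dual diameter keeps the heights bounded, so each height is described by a constant number of threshold variables. Along a free dual path the heights are monotone up to a known offset, which produces the chains.

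\subsubsection{Solving the labeling instance: approximate boundary conditions}

\begin{theorem}\label{thm:labeling}
Fix $\kappa$ and $\eps>0$. Given a labeling instance of width $\kappa$, one can find in polynomial time a consistent labeling whose cost exceeds the minimum by at most $\eps\cdot c(E)$.
\end{theorem}

We split $V$ recursively, with $O(\log n)$ levels, so that the boundary of each part is covered by $O(\log n)$ chains. On each chain, a consistent labeling switches from $0$ to $1$ at most once. Guessing all switching points would take time $n^{O(\log n)}$. Instead, we approximate the set of labels that the boundary forces inside the part. If this is done separately at each level, it requires relative precision $\eps/\log n$, which still leaves $n^{O(\log\log n)}$ states.

To reach polynomial time, we use that a forced label stays forced at all deeper levels. A state at level $j$ consists of a state at an earlier level and an approximation of what has been forced since. If $2^a$ is the largest power of two dividing $j$, we go back $2^a$ levels and use precision about $\eps/2^a$. Levels with large $a$ are expensive to describe, but they are rare. We can therefore afford to give them boundaries that are smaller by a factor $2^{a/2}$. Both the total error and the description length then become convergent series.

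\section{Constructing $k$-arc-safe covers}\label{sec:covers}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Fix a face $f_0$, and let $d_1(f)\coloneqq d(f_0,f)$ and $d_2(f)\coloneqq d(f,f_0)$. Each of these functions changes by at most one in any step. Moreover,
\begin{equation}\label{eq:free}
\text{a free step does not increase $d_1$ and does not decrease $d_2$.}
\end{equation}
Let $\rho\coloneqq\lceil 2(k+1)/\eps\rceil$. For an offset $s\in\{0,\dots,\rho-1\}$, consider the intervals
\[
J_j\coloneqq[\,s+j\rho,\ s+(j+1)\rho+k\,]\qquad(j\in\mathbb{Z}).
\]
An integer lies in two of them exactly if it is congruent modulo $\rho$ to one of $s,\dots,s+k$. We call such integers \emph{shared}. Let $B$ be the set of arcs whose left face has a shared value of $d_1$ or of $d_2$. Each arc belongs to $B$ for at most $2(k+1)$ offsets. Hence we can choose $s$ such that $c(B)\le\eps\cdot c(E)$.

For each pair $(j_1,j_2)$, consider the subgraph of $G^*$ induced by the faces $f$ with $d_1(f)\in J_{j_1}$ and $d_2(f)\in J_{j_2}$. The sets $E_i$ are the nonempty edge sets of the components of these subgraphs. If an arc lies in two sets $E_i$, then they come from different pairs. Its left face then has a shared value, so the arc is in $B$.

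\medskip\noindent\emph{The cover is safe.}
Let $S$ be a connected cut, and let $C$ be its dual cycle. For $a\in\{1,2\}$, choose $j_a$ such that the minimum of $d_a$ on $C$ lies in $[s+j_a\rho,\,s+(j_a+1)\rho)$. If $d_a$ stays within $J_{j_a}$ on $C$ for both $a$, then $\delta(S)$ is contained in one set $E_i$.

Otherwise, for some $a$ and $u\coloneqq s+(j_a+1)\rho$, the function $d_a$ takes on $C$ a value below $u$ and a value above $u+k$. So for each $l\in\{u,\dots,u+k-1\}$, the cycle has a step from value $l$ to value $l+1$ and a step from $l+1$ to $l$. By~\eqref{eq:free}, one of the two is paid. Both of its faces have shared values, so it crosses an arc of $B$. This yields $k$ distinct arcs in $\delta^-(S)\cap B$.

\medskip\noindent\emph{The dual diameter is bounded.}
Let $K$ be the component with edge set $E_i$, and let $(j_1,j_2)$ be its pair. Contraction is dual to deletion, so $G_i$ is the plane dual of $K$. The faces of $G_i$ are the nodes of $K$. The vertices of $G_i$ are the regions into which $K$ divides the sphere, which we call \emph{holes}. The expansion adds, for each hole, a \emph{hub} face inside the new cycle, as well as faces between parallel copies. In the dual of $\widehat G_i$, the hub of a hole is $k$ steps away from every node of $K$ on the boundary of that hole.

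Let $o\coloneqq f_0$ if $f_0$ is a node of $K$. Otherwise, let $o$ be the hub of the hole containing $f_0$. Let $f$ be a node of $K$, and take a walk from $f_0$ to $f$ in $G^*$ with $d_1(f)$ paid steps. Let $P$ be the part of this walk that starts at its first node in $K$. In $\widehat G_i$, this node is at most $k$ steps away from $o$. Along the walk, $d_1$ equals the number of paid steps made so far. Hence $d_1$ stays within $J_{j_1}$ on $P$, and $P$ has at most $\rho+k$ paid steps.

Consider an \emph{excursion} of $P$, that is, a subwalk with both ends in $K$, at least one inner node, and no inner node in $K$. Since $K$ is a component of an induced subgraph, the first inner node has its $d_2$-value outside $J_{j_2}$. Both ends have their $d_2$-values inside $J_{j_2}$. Thus $d_2$ is not monotone on the excursion, which therefore has a paid step by~\eqref{eq:free}. It follows that there are at most $\rho+k$ excursions. Each of them runs inside a single hole and can be replaced by $2k$ steps through its hub. So in $\widehat G_i$ we have
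\[
d(o,f)\le k+(2k+1)(\rho+k).
\]
The same bound holds for $d(f,o)$. To see this, take a walk from $f$ to $f_0$ with $d_2(f)$ paid steps, stop it at its last node in $K$, and exchange the roles of $d_1$ and $d_2$. Finally, every face of $\widehat G_i$ is within $k$ steps of a node of $K$. The dual diameter is thus $O(k\rho)=O(k^2/\eps)$.
\end{proof}

\section{From arborescences to labelings}\label{sec:heights}

We now prove Theorem~\ref{thm:reduction}. Let $G$ be as in that theorem. Fix a vertex $r$ and a face $f_0$ incident to $r$. We denote the two faces of an arc $e$ by $\lf(e)$ and $\rf(e)$.

\subsection{Allocations}

\begin{definition}[allocation]
In an \emph{allocation} $z$, every arc $e$ sends non-negative integer amounts $z(e,\head)\le1$, $z(e,\lf)$, and $z(e,\rf)$, with sum $k$, to its head and its two faces. The vertex $r$ and the face $f_0$ must receive nothing, and every other vertex and face must receive exactly $k$. The \emph{support} of $z$ is the set of arcs with $z(e,\head)=1$.
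\end{definition}

For $k=1$, allocations are the matchings in Temperley's bijection~\cite{KPW00}.

\begin{lemma}\label{lem:allocation}\leavevmode
\begin{enumerate}
\item Every feasible set $F$ contains the support of an allocation, which can be found in polynomial time.
\item The support of any allocation has at least $k$ arcs entering each nonempty $S\subseteq V\setminus\{r\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), we use Edmonds' theorem~\cite{Edm73}: a digraph in which every nonempty vertex set avoiding $r$ is entered by $k$ arcs has $k$ arc-disjoint spanning arborescences directed away from $r$. Consider one of these arborescences in $(V,F)$. The arcs of $G$ outside it form a spanning tree of $G^*$, which we root at $f_0$. Let each arc of the arborescence send one unit to its head. Let each other arc send one unit to whichever of its faces is the child in the dual tree. Summing over the $k$ arborescences gives an allocation. Finding an allocation with support in $F$ is a bipartite flow problem.

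For (ii), we may assume that $G[S]$ is connected, by passing to a component. Then $G[S]$ divides the sphere into $|E[S]|-|S|+2$ regions, one of which contains both $r$ and $f_0$. Consider any other region, and suppose that it contains $n'$ vertices, $m'$ arcs, and $f'$ faces of $G$. Adding these vertices and arcs to $G[S]$ gives a connected plane graph in which the region is replaced by $f'$ faces. Euler's formula for the two graphs yields $n'+f'=m'+1$. The vertices and faces in the region thus receive $k(m'+1)$, of which at most $km'$ comes from arcs in the region. The rest is sent to its faces by $E[S]$.

Summing over these regions, $E[S]$ sends at least $k(|E[S]|-|S|+1)$ to faces, and hence at most $k(|S|-1)$ to vertices. Since $S$ receives $k|S|$, at least $k$ units come from $\delta^-(S)$, at most one from each arc.
\end{proof}

\subsection{Height functions}

A \emph{corner} is the angle between two arcs that are consecutive around a vertex. It belongs to this vertex and to one face. Each arc $e$ touches four corners. We write $e^{tl}$ and $e^{tr}$ for those at its tail, on its left and right side, and $e^{hl}$ and $e^{hr}$ for those at its head.

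Draw $G$ and $G^*$ together and place a node at each crossing. This gives a connected plane graph $N$ in which the node of an arc is joined to its tail, its head, and its two faces. The faces of $N$ are the corners of $G$. Orient all edges of $N$ away from the arc nodes. An allocation is then a flow in $N$, with value zero on the edges leading to tails.

Fix a reference allocation $z^0$. For any allocation $z$, the difference $z-z^0$ is an integer circulation in $N$. The integer circulations in a connected plane digraph are exactly the functions ``potential of the right face minus potential of the left face'' for integer face potentials (see~\cite{KNK93}). For an integer function $h$ on the corners, we therefore define
\begin{equation}\label{eq:height}
\begin{aligned}
z^h(e,\tail)&\coloneqq h(e^{tl})-h(e^{tr}), &\quad z^h(e,\lf)&\coloneqq z^0(e,\lf)+h(e^{hl})-h(e^{tl}),\\
z^h(e,\head)&\coloneqq z^0(e,\head)+h(e^{hr})-h(e^{hl}), &\quad z^h(e,\rf)&\coloneqq z^0(e,\rf)+h(e^{tr})-h(e^{hr}).
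\end{aligned}
\end{equation}
Every allocation equals $z^h$ for some $h$. Conversely, $z^h$ is an allocation if and only if, for all arcs $e$,
\begin{equation}\label{eq:constraints}
z^h(e,\tail)=0,\qquad 0\le z^h(e,\head)\le1,\qquad z^h(e,\lf)\ge0,\qquad z^h(e,\rf)\ge0.
\end{equation}
In this case, we call $h$ a \emph{height function} and write $h(e)\coloneqq h(e^{tl})=h(e^{tr})$.

The conditions~\eqref{eq:constraints} form a system of inequalities $h(q')\ge h(q)-a$, with corners $q,q'$ and integers $a\ge0$. Only the last two conditions involve corners of different vertices, and each of them involves a tail corner of $e$.

Two corners of the same face differ in height by at most $k$. Indeed, up to sign, their difference is the sum of $z^h-z^0$ over some of the edges of $N$ entering that face, and the face receives at most $k$ in either allocation. In particular,
\begin{equation}\label{eq:sameface}
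|h(e)-h(e')|\le k\quad\text{for arcs $e,e'$ on a common face.}
\end{equation}

\subsection{Heights along free paths}

A path in $G^*$ is \emph{free} if all its steps are free. Let $P$ be a free path with faces $g_0,\dots,g_m$, whose $i$-th step crosses the arc $e_i$. At an inner face $g_i$, the path divides the dual edges other than $e_i$ and $e_{i+1}$ into those on its left and those on its right. For an allocation $z$, let $\load_z(i)\in[0,k]$ be the amount that $g_i$ receives from the arcs on the left.

The tail corners of $e_i$ and $e_{i+1}$ in $g_i$ both lie on the left of $P$. In passing from the first to the second around the node $g_i$ of $N$, on the left of $P$, we cross exactly the edges counted by $\load_z(i)$. Each is crossed from its right side to its left side. Thus every height function $h$ satisfies
\begin{equation}\label{eq:monotone}
h(e_{i+1})=h(e_i)+\load_{z^0}(i)-\load_{z^h}(i).
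\end{equation}
The next lemma is the main use of the dual diameter.

\begin{lemma}\label{lem:load}
For every allocation $z$ and every free path $P$, we have $\sum_{i=1}^{m-1}\load_z(i)\le\mu\coloneqq4kD$.
\end{lemma}
\begin{proof}
We first consider a cycle $C$ of $G^*$ with $p$ paid steps and with the connected cut $S$ on its left. We claim that $E[S]$ sends at most $k+p$ to the faces on $C$. In total, $E[S]$ sends $k|E[S]|$. There are $|E[S]|-|S|+1$ faces strictly to the left of $C$. They are bounded by arcs of $E[S]$ only, and at most one of them is $f_0$. So they receive at least $k(|E[S]|-|S|)$ from $E[S]$. The vertices of $S$ receive at least $k(|S|-1)$, of which at most $p$ comes from $\delta^-(S)$. What remains for the faces on $C$ is at most
\[
k|E[S]|-k(|E[S]|-|S|)-\bigl(k(|S|-1)-p\bigr)=k+p.
\]

Now take a path from $g_m$ to $g_0$ with at most $D$ paid steps, and split it at the faces it shares with $P$. Call a resulting subpath an \emph{ear} if it leads from $g_b$ to $g_a$ with $a<b$. An ear either reverses a single step of $P$, or forms a cycle with the subpath of $P$ from $g_a$ to $g_b$. In both cases it has a paid step, by Observation~\ref{obs:dual} in the second case. Hence there are at most $D$ ears. Their intervals $[a,b]$ cover $\{1,\dots,m-1\}$.

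The at most $2D$ indices that are ends of ears contribute at most $k$ each. For an ear with $p$ paid steps, the indices strictly between $a$ and $b$ contribute at most $k+p$ together, by the claim. The sum is therefore at most $2kD+kD+D\le\mu$.
\end{proof}

\begin{lemma}\label{lem:range}
Every allocation equals $z^h$ for a height function $h$ with values in $[-H,H]$, where $H\coloneqq(D+1)\mu+(2D+3)k$.
\end{lemma}
\begin{proof}
Adding a constant to $h$ does not change $z^h$, so assume $h(e_0)=0$ for some arc $e_0$. For an arc $e$, take a dual path from a face of $e_0$ to a face of $e$ with at most $D$ paid steps. List $e_0$, then the arcs crossed by the path, and then $e$. This list splits into at most $2D+3$ groups: the two end arcs, at most $D$ arcs crossed by paid steps, and at most $D+1$ free subpaths. Within a free subpath, $h$ varies by at most $\mu$, by~\eqref{eq:monotone} and Lemma~\ref{lem:load}. Between consecutive groups, it changes by at most $k$, by~\eqref{eq:sameface}. Hence $|h(e)|\le H-k$. Every corner shares its face with a tail corner of some arc, which completes the proof.
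\end{proof}

\subsection{Proof of Theorem~\ref{thm:reduction}}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
For every corner $q$ and every $\theta\in\{-H+1,\dots,H\}$, create a variable $[h(q)\ge\theta]$ at the vertex of $q$. Add the implications $[h(q)\ge\theta]\to[h(q)\ge\theta-1]$ for $\theta-1>-H$. For each inequality $h(q')\ge h(q)-a$ in~\eqref{eq:constraints}, add the implications $[h(q)\ge\theta]\to[h(q')\ge\theta-a]$ for $\theta-a>-H$. The consistent labelings of these variables correspond exactly to the height functions with values in $[-H,H]$. The ports of $e$ are the variables of its two tail corners.

Repeat this construction, with new variables and ports, for the digraph $\overleftarrow{G}$ obtained by reversing all arcs. A step is free for $G$ if and only if the opposite step is free for $\overleftarrow{G}$. So $\overleftarrow{G}$ has the same dual diameter, and the same free paths up to reversal. A consistent labeling now describes one allocation for $G$ and one for $\overleftarrow{G}$. We declare an arc used if it lies in the support of either. By~\eqref{eq:height}, this depends only on the variables at its two ends.

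By Lemma~\ref{lem:allocation}(ii), every nonempty set avoiding $r$ is both entered and left by at least $k$ used arcs. Hence the used arcs are feasible. Conversely, by Lemmas~\ref{lem:allocation}(i) and~\ref{lem:range}, every feasible set contains the arcs used by some consistent labeling.

Conditions (i) and (ii) of Definition~\ref{def:labeling} hold by construction, for a large enough constant $\kappa$. It remains to choose $T$ and verify~(iii). Let $T^*$ be a spanning tree of $G^*$ formed by shortest paths from $f_0$ with respect to $d$. Then $T\coloneqq E\setminus T^*$ is a spanning tree of $G$. For $Q\subseteq V$, the set $\delta(Q)$ has even degree at every node of $G^*$. It is therefore the symmetric difference of the fundamental cycles, with respect to $T^*$, of the edges in $\delta_T(Q)$. Thus $\delta(Q)$ is covered by $\delta_T(Q)$ and $2|\delta_T(Q)|$ paths of $T^*$ starting at $f_0$. Each of these paths consists of at most $D$ single arcs and at most $D+1$ free paths.

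So it suffices to cover the ports of a single arc, and those of a free path, by a constant number of chains. By symmetry, we only consider the variables for $G$. Note that $x'$ is reachable from $x$ whenever every consistent labeling with $x=1$ has $x'=1$, because giving label $1$ to exactly the variables reachable from $x$ is consistent. In particular, the ports of a single arc form one chain.

For a free path crossing $e_1,\dots,e_m$, let $\Lambda_i\coloneqq\sum_{j<i}\load_{z^0}(j)$. By Lemma~\ref{lem:load}, $\Lambda_i\in\{0,\dots,\mu\}$. By~\eqref{eq:monotone}, the sequence $h(e_i)-\Lambda_i$ is non-increasing for every height function $h$. A port of $e_i$ with threshold $\theta$ states that $h(e_i)-\Lambda_i\ge\theta-\Lambda_i$. Hence the ports with a common value of $\theta-\Lambda_i$ form a chain, and there are at most $2H+\mu$ such values.
\end{proof}

\section{Approximating labeling instances}\label{sec:labeling}

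This section proves Theorem~\ref{thm:labeling}. Section~\ref{sec:hierarchy} builds a hierarchy of vertex sets, Section~\ref{sec:states} defines the states for each set, and Section~\ref{sec:dp} gives the dynamic program.

Let $n\coloneqq|V|\ge2$ and $\eps\in(0,1)$. Constants hidden in $O(\cdot)$ may depend on $\kappa$ and $\eps$. We may assume $c(E)>0$, since the all-zero labeling is consistent. Rounding all costs down to multiples of $\eps\,c(E)/|E|$ changes the cost of any labeling by at most $\eps\,c(E)$. After scaling, we may thus assume that the costs are integers with $c(E)=O(n)$.

We give each vertex the weight $w(v)\coloneqq c(\delta(v))$, and each variable in $X_v$ the same weight $w(v)$. Write $X_Q\coloneqq\bigcup_{v\in Q}X_v$. Then $w(X_V)\le2\kappa\,c(E)$. Moreover, relabeling variables of total weight $\eta$ can change the status of edges of total cost at most $\eta$.

\subsection{A hierarchy with varying boundary sizes}\label{sec:hierarchy}

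We maintain a set $M\supseteq T$ of \emph{marked} edges. The dynamic program will account for marked edges only, so the unmarked ones must be cheap. We use the planar separator theorem~\cite{LT79}: in a planar graph with $n'$ nodes and non-negative node weights, one can efficiently find at most $\sqrt{8n'}$ nodes whose removal leaves components with at most $2/3$ of the total weight each.

\begin{lemma}\label{lem:split}
There are constants $t_{\min}\ge\kappa$ and $\beta>0$, depending only on $\kappa$, such that the following holds. Let $t\ge t_{\min}$, $T\subseteq M\subseteq E$, and $Q\subseteq V$ with $|Q|\ge2$, $|\delta_M(Q)|\le2t$, and $M\cap E[Q]\subseteq T$. In polynomial time, we can partition $Q$ into at most $20$ parts and add to $M$ some edges between different parts, so that afterwards
\begin{enumerate}
\item every part $Q'$ satisfies $|Q'|\le|Q|/2$ and $|\delta_M(Q')|\le t$, and
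\item the unmarked edges between different parts cost at most $w(Q)/(\beta t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Root each tree of the forest $T[Q]$. We build a set $R\subseteq Q$ in four steps.
\begin{itemize}
\item Take the at most $2t$ vertices of $Q$ that are incident to $\delta_M(Q)$.
\item Add a centroid of a largest tree of $T[Q]$, so that every component of $T[Q]-R$ has at most $|Q|/2$ vertices.
\item Add at most $\beta t^2$ vertices, so that every component has weight at most $w(Q)/(\beta t^2)$. To do so, repeatedly pick a lowest vertex whose remaining subtree exceeds this weight, and discard that subtree.
\item Close $R$ under lowest common ancestors. This at most doubles $|R|$, and leaves every component of $T[Q]-R$ with at most two neighbors in $R$ within the forest.
\end{itemize}
We call the single vertices of $R$ and the components of $T[Q]-R$ \emph{clusters}. At most two marked edges leave any cluster of the second kind. Every tree of $T[Q]$ meets $R$, by the first step if $Q\ne V$ and by the second if $Q=V$. So the number of clusters is
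\[
n'\le(\kappa+1)|R|\le2(\kappa+1)(2t+1+\beta t^2).
\]

Give each $v\in Q$ the measure $1/|Q|+|\delta(v)\cap\delta_M(Q)|/(2t)$. The total measure is at most $2$. Contract the clusters in $G[Q]$, which preserves planarity. In six rounds, apply the separator theorem to every component of measure more than $1/4$. There are fewer than eight such components in each round. This removes a set $\Sigma$ of at most $48\sqrt{8n'}$ clusters, and all remaining components have measure at most $1/4$. For small enough $\beta$ and large enough $t_{\min}$, we have $\kappa|\Sigma|\le t/2$.

Merge the remaining components into groups, for as long as two groups have measure at most $1/8$. This gives at most $16$ parts. Each has at most $|Q|/4$ vertices and is incident to at most $t/2$ edges of $\delta_M(Q)$. Likewise, merge the clusters of $\Sigma$ into at most $4$ parts with at most $|Q|/2$ vertices each. Every edge between different parts leaves a cluster of $\Sigma$. We mark such an edge if it is incident to a vertex of $R$ whose cluster is in $\Sigma$.

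Let $Y$ consist of all edges incident to these vertices of $R$, together with the edges of $T$ leaving the other clusters of $\Sigma$. Then $|Y|\le\kappa|\Sigma|\le t/2$. The set $Y$ contains all marked edges between different parts, and all edges of $\delta_M(Q)$ incident to clusters of $\Sigma$. This proves~(i). An unmarked edge between different parts is incident to a cluster of the second kind in $\Sigma$. These edges thus cost at most $|\Sigma|\cdot w(Q)/(\beta t^2)$, which proves~(ii).
\end{proof}

Let $L\coloneqq\lceil\log_2n\rceil$. For $j\ge1$, let $\nu(j)$ be the largest integer $a$ such that $2^a$ divides $j$.

\begin{lemma}\label{lem:hierarchy}
For some $\tau=O(\log n)$, we can compute in polynomial time a set $M\supseteq T$ and partitions $\cP_0,\dots,\cP_L$ of $V$ such that
\begin{enumerate}
\item $\cP_0=\{V\}$, $\cP_L$ consists of singletons, and each set of $\cP_{j-1}$ is a union of at most $20$ sets of $\cP_j$;
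\item $|\delta_M(Q)|\le\tau\cdot2^{-\nu(j)/2}$ for all $j\ge1$ and $Q\in\cP_j$;
\item $c(E\setminus M)\le\eps\cdot c(E)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\tau\coloneqq\bigl(\frac{14}{\beta\eps}+t_{\min}\bigr)L$. For $j\in\{1,\dots,L\}$, define
\[
t_j\coloneqq\min_{j\le i\le L}\ 2^{i-j}\cdot\tau\cdot2^{-\nu(i)/2}.
\]
Then $t_{\min}\le\tau/\sqrt L\le t_j\le\tau\cdot2^{-\nu(j)/2}$, and $t_{j-1}\le2t_j$ for $j\ge2$.

Start with $M=T$. Obtain $\cP_j$ from $\cP_{j-1}$ by keeping the singletons and applying Lemma~\ref{lem:split} with $t=t_j$ to all other sets. An edge outside $T$ can be marked only at the moment when its ends are separated. Hence the assumptions of Lemma~\ref{lem:split} are maintained, and later markings do not affect $\delta_M(Q)$ for $Q\in\cP_j$. Singletons have degree at most $\kappa\le t_j$. This proves (i) and~(ii).

At most $L/2^a$ indices $i\le L$ have $\nu(i)=a$. Therefore,
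\[
\sum_{j=1}^L\frac1{t_j}\le\frac1\tau\sum_{i=1}^L\sum_{j\le i}2^{j-i}\,2^{\nu(i)/2}\le\frac2\tau\sum_{a\ge0}\frac{L}{2^a}\,2^{a/2}\le\frac{7L}{\tau}.
\]
The ends of every edge are separated at some level. Since $w(V)=2c(E)$, we get $c(E\setminus M)\le\frac{2c(E)}{\beta}\cdot\frac{7L}{\tau}\le\eps\cdot c(E)$.
\end{proof}

We view the sets of $\cP_0,\dots,\cP_L$ as the nodes of a rooted tree, treating equal sets at different levels as different nodes. From now on, for every marked edge $e=uv$, we regard \emph{all} variables in $X_u\cup X_v$ as ports of $e$. Each added port is a chain by itself. So for $j\ge1$ and $Q\in\cP_j$, the ports of $\delta(Q)$ can be covered by
\begin{equation}\label{eq:chains}
s_j\coloneqq\bigl\lfloor3\kappa\tau\cdot2^{-\nu(j)/2}\bigr\rfloor
\end{equation}
chains. A smallest cover by chains can be computed by bipartite matching.

\subsection{Approximating forced labels}\label{sec:states}

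A \emph{literal} is a pair $(x,b)$ of a variable and a value, and its weight is that of $x$. We identify labelings with sets of literals. For a set $A$ of literals, $A|_Q$ denotes those whose variable is in $X_Q$. The literals implied by a given one form its \emph{cone}:
\[
\cone(x,1)\coloneqq\{(x',1):x'\text{ is reachable from }x\},\qquad
\cone(x,0)\coloneqq\{(x',0):x\text{ is reachable from }x'\}.
\]
Here every variable is reachable from itself. A consistent labeling contains the cone of each of its literals.

For the analysis, fix a consistent labeling $y^*$ of minimum cost. The literals \emph{forced} in a set $Q$ are
\[
\Phi_Q\coloneqq\bigcup_{p\text{ port of an edge in }\delta(Q)}\cone\bigl(p,y^*(p)\bigr)\big|_Q\ \subseteq\ y^*.
\]

\begin{lemma}\label{lem:forced}
Let $Q$ have children $Q_1,\dots,Q_m$, and let $\Psi\coloneqq\Phi_{Q_1}\cup\dots\cup\Phi_{Q_m}$. Then
\begin{enumerate}
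\item $\Phi_Q\subseteq\Psi$, and
\item $\cone(x,b)|_Q\subseteq\Psi$ for every $(x,b)\in\Psi$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq:outside}
\cone(x,b)|_{Q_i}\subseteq\Phi_{Q_i}\quad\text{whenever $(x,b)\in y^*$ and $x\notin X_{Q_i}$.}
\end{equation}
Let $(x',b)\in\cone(x,b)|_{Q_i}$. The path of implications between $x$ and $x'$ contains a port $p$ of an edge in $\delta(Q_i)$, by Definition~\ref{def:labeling}(ii). We have $(p,b)\in\cone(x,b)\subseteq y^*$ and $(x',b)\in\cone(p,b)$, which proves~\eqref{eq:outside}.

For (i), let $p$ be a port of $e\in\delta(Q)$. If $p\in X_{Q_i}$, then $e\in\delta(Q_i)$. Otherwise~\eqref{eq:outside} applies. In both cases, $\cone(p,y^*(p))|_{Q_i}\subseteq\Phi_{Q_i}$. For (ii), use transitivity of reachability for the child containing $x$, and~\eqref{eq:outside} for the other children.
\end{proof}

The next lemma extends a known part of $\Phi_Q$ to almost all of it. Its error is proportional to the weight of the part that was missing.

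\begin{lemma}\label{lem:list}
Let $Q\in\cP_j$ with $j\ge1$, let $A$ be a set of literals on $X_Q$, and let $\gamma\in(0,1]$. Without knowing $y^*$, we can compute a list $\mathcal{L}(Q,A,\gamma)$ of at most $O(\log n)\cdot(9/\gamma)^{2s_j}$ sets of literals on $X_Q$ with the following property. If $A\subseteq\Phi_Q$, then some $Z$ in the list satisfies
\[
Z\subseteq\Phi_Q\qquad\text{and}\qquad w(\Phi_Q\setminus Z)\le\gamma\cdot w(\Phi_Q\setminus A).
\]
The running time is polynomial in $n$ and the bound on the length of the list.
\end{lemma}
\begin{proof}
Consider one of the $s_j$ chains from~\eqref{eq:chains} and a value $b\in\{0,1\}$. The sets $\cone(p,b)|_Q$ for $p$ in the chain, together with $\emptyset$, are totally ordered by inclusion. This gives $\sigma\coloneqq2s_j$ nested families $\mathcal{N}_1,\dots,\mathcal{N}_\sigma$. We have $\Phi_Q=N_1\cup\dots\cup N_\sigma$ for some unknown sets $N_i\in\mathcal{N}_i$.

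The list contains $A$. In addition, we enumerate all powers of two $\omega\in[1,w(X_V)]$ and all vectors $m\in\mathbb{Z}_{\ge0}^\sigma$ with $\sum_im_i\le2\sigma/\gamma$. For each choice, let $u\coloneqq\gamma\omega/\sigma$ and $Z_0\coloneqq A$. For $i=1,\dots,\sigma$, let $N_i'$ be the smallest member of $\mathcal{N}_i$ with $w(N_i'\setminus Z_{i-1})\ge m_iu$, and set $Z_i\coloneqq Z_{i-1}\cup N_i'$. If all these members exist, we add $Z_\sigma$ to the list. There are $O(\log n)$ choices for $\omega$ and $\binom{\lfloor2\sigma/\gamma\rfloor+\sigma}{\sigma}\le(9/\gamma)^\sigma$ choices for $m$.

Suppose that $A\subseteq\Phi_Q$. If $w(\Phi_Q\setminus A)=0$, take $Z=A$. Otherwise, choose $\omega$ with $\omega\le w(\Phi_Q\setminus A)<2\omega$, and define successively $m_i\coloneqq\lfloor w(N_i\setminus Z_{i-1})/u\rfloor$. Then $N_i'$ exists, $N_i'\subseteq N_i$, and $w(N_i\setminus Z_i)<u$. Hence $Z_\sigma\subseteq\Phi_Q$ and $w(\Phi_Q\setminus Z_\sigma)\le\sigma u=\gamma\omega$. Finally, $\sum_im_iu\le w(Z_\sigma\setminus A)<2\omega$, so this vector $m$ is among those enumerated.
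\end{proof}

We now define a family $\cZ_Q$ of \emph{states} for every node $Q$, from the root downwards. For the root, $\cZ_V\coloneqq\{\emptyset\}$. For $j\ge1$, let
\[
j^-\coloneqq j-2^{\nu(j)}\qquad\text{and}\qquad\gamma_j\coloneqq\frac{\eps}{4\kappa}\cdot2^{-\nu(j)-1}.
\]
For $Q\in\cP_j$, let $Q^-$ be its ancestor in $\cP_{j^-}$, and set
\[
\cZ_Q\coloneqq\bigcup_{A\in\cZ_{Q^-}}\mathcal{L}(Q,A|_Q,\gamma_j).
\]
The following two lemmas show that these families are small and contain good approximations.

\begin{lemma}\label{lem:size}
Every family $\cZ_Q$ has size $n^{O(1)}$ and can be computed in polynomial time.
\end{lemma}
\begin{proof}
Passing from $j$ to $j^-$ clears the lowest nonzero bit of $j$. So the positive terms of the sequence $j,j^-,(j^-)^-,\dots$ have distinct values of $\nu$, all at most $\log_2L$. By Lemma~\ref{lem:list} and~\eqref{eq:chains},
\[
\log_2|\cZ_Q|\le\sum_{a=0}^{\lfloor\log_2L\rfloor}\left(O(1+\log L)+6\kappa\tau\cdot2^{-a/2}\cdot\log_2\frac{72\kappa\cdot2^a}{\eps}\right)=O\bigl((1+\log L)^2+\tau\bigr)=O(\log n).
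\]
The same estimate bounds the time needed to compute the lists.
\end{proof}

\begin{lemma}\label{lem:error}
There are states $Z^*_Q\in\cZ_Q$ with $Z^*_Q\subseteq\Phi_Q$ such that
\[
\sum_{j=0}^L\ \sum_{Q\in\cP_j}w(\Phi_Q\setminus Z^*_Q)\le\eps\cdot c(E).
\]
\end{lemma}
\begin{proof}
Let $Z^*_V\coloneqq\emptyset=\Phi_V$. For $Q\in\cP_j$ with $j\ge1$, the set $A\coloneqq Z^*_{Q^-}|_Q$ is contained in $\Phi_Q$, by repeated use of Lemma~\ref{lem:forced}(i). Let $Z^*_Q\in\mathcal{L}(Q,A,\gamma_j)$ be the set given by Lemma~\ref{lem:list}. Define
\[
\varphi_j\coloneqq\sum_{Q\in\cP_j}w(\Phi_Q),\qquad \eta_j\coloneqq\sum_{Q\in\cP_j}w(\Phi_Q\setminus Z^*_Q),\qquad \eta\coloneqq\sum_{j=0}^L\eta_j.
\]
By Lemma~\ref{lem:forced}(i), we have $0=\varphi_0\le\dots\le\varphi_L\le w(X_V)$. The sets $A$ used at level $j$ have total weight $\varphi_{j^-}-\eta_{j^-}$. Hence
\[
\eta_j\le\gamma_j\cdot(\varphi_j-\varphi_{j^-}+\eta_{j^-}).
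\]
Fix $a\ge0$. For the levels $j$ with $\nu(j)=a$, the intervals $(j^-,j]$ are disjoint and the levels $j^-$ are distinct. Therefore,
\[
\sum_{j:\,\nu(j)=a}\eta_j\le\frac{\eps}{4\kappa}\cdot2^{-a-1}\cdot\bigl(w(X_V)+\eta\bigr).
\]
Summing over $a$ and using $\eta_0=0$ gives $\eta\le\frac{\eps}{4\kappa}(w(X_V)+\eta)$. Thus $\eta\le\frac{\eps}{2\kappa}\,w(X_V)\le\eps\cdot c(E)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:labeling}}\label{sec:dp}

A labeling $y$ of $X_Q$ is \emph{consistent on $Q$} if it satisfies all implications within $X_Q$. Let $\cost_Q(y)$ be the cost of the marked edges in $E[Q]$ that $y$ uses.

For every node $Q$ and every state $Z\in\cZ_Q$, the dynamic program stores a labeling $y[Q,Z]\supseteq Z$ that is consistent on $Q$, provided it finds one. For a leaf $Q$, it stores any such labeling.

For a node $Q$ with children $Q_1,\dots,Q_m$, it tries every choice of one stored labeling per child. Let $\hat y$ be their union, which may violate implications between different children. Among all labelings that contain $Z$ and are consistent on $Q$, it computes one that differs from $\hat y$ on variables of least total weight. This is a minimum-weight closure problem, which reduces to a minimum cut computation~\cite{Pic76}. Of all labelings obtained in this way, it stores one that minimizes $\cost_Q$.

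Since $m\le20$, Lemma~\ref{lem:size} shows that all of this takes polynomial time.

\begin{lemma}\label{lem:dp}
For every node $Q$, the entry $y[Q,Z^*_Q]$ exists and satisfies
\[
\cost_Q\bigl(y[Q,Z^*_Q]\bigr)\le\cost_Q(y^*)+3\sum_{Q'\text{ proper descendant of }Q}w(\Phi_{Q'}\setminus Z^*_{Q'}).
\]
\end{lemma}
\begin{proof}
For a leaf $Q$, the labeling $y^*|_Q$ is a candidate and $E[Q]=\emptyset$. So let $Q$ have children $Q_1,\dots,Q_m$ for which the statement holds. Define
\[
\hat y\coloneqq\bigcup_{i=1}^my[Q_i,Z^*_{Q_i}],\qquad\Psi\coloneqq\bigcup_{i=1}^m\Phi_{Q_i},\qquad\eta\coloneqq\sum_{i=1}^mw(\Phi_{Q_i}\setminus Z^*_{Q_i}).
\]
Obtain $y'$ from $\hat y$ by giving every variable that occurs in $\Psi$ its value in $y^*$. As $\hat y$ contains all sets $Z^*_{Q_i}$, this changes variables of weight at most $\eta$. By Lemma~\ref{lem:forced}(i), we have $Z^*_Q\subseteq\Phi_Q\subseteq\Psi\subseteq y'$.

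We claim that $y'$ is consistent on $Q$. Suppose that $x\to x'$ is an implication within $X_Q$ with $y'(x)=1$ and $y'(x')=0$. By Lemma~\ref{lem:forced}(ii), neither variable occurs in $\Psi$, so both have their values from $\hat y$. Since $\hat y$ is consistent on each child, they belong to different children. But then one of them is a port of an edge between these children, and so occurs in $\Psi$. This contradiction proves the claim.

Consequently, the labeling $y$ that the dynamic program computes from $\hat y$ for the state $Z^*_Q$ exists. It differs from $\hat y$ on weight at most $\eta$, and hence from $y'$ on weight at most $2\eta$. On the marked edges inside the children, $y$ therefore costs at most $\eta$ more than $\hat y$. For a marked edge between two children, all variables at both ends are ports, so $y'$ agrees with $y^*$ on them. On these edges, $y$ therefore costs at most $2\eta$ more than $y^*$. Adding the two bounds and applying the statement for the children completes the proof.
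\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:labeling}]
We return $y[V,\emptyset]$, which is consistent. By Lemmas~\ref{lem:error} and~\ref{lem:dp}, the marked edges it uses cost at most $3\eps\cdot c(E)$ more than $y^*$. By Lemma~\ref{lem:hierarchy}, the unmarked edges cost at most $\eps\cdot c(E)$. Together with the initial rounding, the error is at most $5\eps\cdot c(E)$. Replacing $\eps$ by $\eps/5$ gives the theorem.
\end{proof}

\section{PTAS for planar $k$-WACSS with bounded cost ratio}\label{sec:ptas}

It remains to combine the three components. Feasibility of an instance can be tested in polynomial time, loops can be deleted, and instances with one vertex are trivial.

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
Assume $\eps<1$, and apply Theorem~\ref{thm:cover} with parameter $\eps/2$. Define costs $c_i$ on $\widehat G_i$ by keeping $c$ on $E_i\setminus B$ and giving all other arcs cost zero. By Lemma~\ref{lem:glue}, the set $\OPT\cap E_i$ together with the new arcs is feasible in $\widehat G_i$.

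Apply Theorem~\ref{thm:reduction} to $\widehat G_i$, solve the labeling instance by Theorem~\ref{thm:labeling}, and discard the new arcs. This gives a set $F_i\subseteq E_i$ that is feasible in $G_i$ and satisfies
\[
c(F_i\setminus B)\le c\bigl((\OPT\cap E_i)\setminus B\bigr)+\frac\eps2\cdot c(E_i\setminus B).
\]
By Lemma~\ref{lem:glue}, $F\coloneqq B\cup\bigcup_{i\in I}F_i$ is feasible. The sets $E_i\setminus B$ are pairwise disjoint, so
\[
c(F)\le c(B)+c(\OPT)+\frac\eps2\cdot c(E)\le c(\OPT)+\eps\cdot c(E).\qedhere
\]
\end{proof}

The step from an additive to a multiplicative guarantee, including the treatment of large $k$, follows the undirected argument of~\cite{NTZ25}.

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
Scale the costs to lie in $[1,\Delta]$, where $\Delta$ bounds the cost ratio, and let $n\coloneqq|V|$. Every vertex needs $k$ entering arcs, so $c(\OPT)\ge kn$. By planarity, fewer than $6n$ ordered pairs of vertices are joined by an arc.

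Suppose first that $k\ge6\Delta/\eps$. Compute an optimal extreme point of the linear program
\[
\min\bigl\{c^\top x:\ x(\delta^-(S))\ge k\text{ for all }\emptyset\ne S\subsetneq V,\ x\in[0,1]^E\bigr\}.
\]
Among arcs with the same tail and the same head, at most one is fractional, since otherwise value could be shifted between two of them in both directions. Rounding up thus gives a feasible set of cost at most $c(\OPT)+6n\Delta\le(1+\eps)\cdot c(\OPT)$.

Otherwise, $k$ is bounded by a constant. For each ordered pair of vertices, keep only the $k$ cheapest arcs. This does not change the optimum value, and afterwards $c(E)\le6kn\Delta\le6\Delta\cdot c(\OPT)$. Theorem~\ref{thm:additive} with parameter $\eps/(6\Delta)$ now gives a $(1+\eps)$-approximation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:med}]
The first problem is $1$-ACSS. For MED, we use the reduction of~\cite{MT69}. An arc set preserves reachability if and only if it strongly connects every strong component and contains an arc for each pair of components joined in the transitive reduction of the condensation. The second requirement is met optimally by taking one arc per pair. The strong components are planar, so Theorem~\ref{thm:ptas} applies to each of them.
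\end{proof}

\end{document}
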